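# The Far Tail of the Intensity Distribution for Paraxial Waves in Random Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plane wave that has crossed a random medium displays rare spots of very high intensity. The models in use for their statistics (exponential, log-normal, K, gamma-gamma) have incompatible tails, and the tail produced by the wave equation has not been identified. We determine it for the Itô–Schrödinger equation in the physical case of two transverse dimensions. The probability that the intensity exceeds $\lambda$ is $\exp(-\lambda^{1/2+o(1)})$, at every distance and for a class of media that contains the standard spectra with finite outer scale. Behind a slab of von Kármán turbulence its logarithm is of exact order $-\sqrt\lambda$, and the lower bound survives when the outer scale goes to infinity. The upper bounds use a decomposition into coherent and scattered waves to control moments of arbitrarily high order. The lower bounds come from a cascade of beam combiners that faces a reversed copy of itself.

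## 1. Introduction

The probability of a strong intensity surge matters for optical links through the atmosphere and for the transport of laser power. It is governed by moments of very high order. In the white-noise paraxial regime all moments obey closed equations, but these can be solved explicitly only up to order two. Garnier and Sølna [10, 11] analyzed the fourth-order moments, at one and at several frequencies, in a weak-coupling regime. They separate a damped coherent part from a scattered part, which the coherent part feeds through the power spectrum of the medium, and they control the scattered part in the Fourier domain by Gronwall's lemma. Bal and Nair [4, 5] treated every fixed order and proved that the field becomes Gaussian in a diffusive limit.

These limit theorems do not describe the tail in a given medium. There the same $L^1$ estimates yield $\mathbb E[I^n]\le e^{Cn^2}$ for the intensity $I$, which is a bound of log-normal type. We know of no better rigorous bound and of no rigorous lower bound on the tail. We address two questions.

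– The first question is which tail is the true one. Gaussian speckle has an exponential tail. The K distribution [13] and the gamma-gamma distribution [1] decay like $\exp(-c\sqrt\lambda)$, a form that also arises for diffusive transmission [16]. The log-normal and log-normally modulated exponential laws [7] decay far more slowly. For paraxial propagation these laws are phenomenological [3]. We show in Proposition 6.1 that
$$
\mathbb P(I>\lambda)=\exp\big(-\lambda^{1/2+o(1)}\big),\qquad \mathbb E[I^n]=(n!)^{2+o(1)}. \tag{1.1}
$$
The exponent depends neither on the distance, nor on the strength of the medium, nor on its smoothness. It is the exponent of the K and gamma-gamma laws, and it excludes the other three.

– The second question concerns Kolmogorov turbulence. Following the study of corrections to Gaussian statistics in [17], Kolokolov and Lebedev [14] found the exponent $7/13$ by a saddle-point calculation. Their calculation applies to an intermediate range of intensities, and they leave the highest intensities open. For the Kolmogorov spectrum with an outer scale, and a receiver behind the slab, Proposition 6.2 gives
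$$
e^{-C\sqrt\lambda}\le \mathbb P(I>\lambda)\le e^{-c\sqrt\lambda} \tag{1.2}
$$
for large $\lambda$. By Proposition 6.3 the lower bound is uniform in the outer scale. Hence no exponent above $1/2$ can describe the far tail, even in the scale-free limit.

For the upper bounds we use a decomposition similar to that of [11], for the field instead of a particular moment. Repeated scattering then enters through a compound Poisson generator, like the one in [11], at a rate that does not depend on the order of the moment. The order appears only in the source term, where conservation of energy controls it.

For the lower bounds we construct a medium that gathers the energy of a square of side $R$ into one beam and has probability about $e^{-R^2}$. By reciprocity, a second copy refocuses this beam on the receiver, as in a time-reversal experiment. The intensity is then of order $R^4$. The potentials that translate and dilate one beam are standard in quantum control [12]; see also [6]. Their dyadic arrangement resembles self-similar mixing flows [2]. What is needed here is the cost of such a construction.

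Section 2 sets up the model and Section 3 gives the two representations of the field that we use. Section 4 bounds the moments from above. Section 5 constructs the focusing media. Section 6 deduces the results on the tail, and Appendix A treats large outer scales.

## 2. The Random Paraxial Model

The medium fills the slab $0\le z\le L$. In dimensionless variables the envelope of an incident plane wave solves the Itô–Schrödinger equation [8, 9]
$$
du=\tfrac i2\Delta u\,dz+iu\circ dB(z,x),\qquad u(0,x)=1,\qquad x\in\mathbb R^2. \tag{2.1}
$$
The integral is of Stratonovich type, and $B$ is a real centered Gaussian field with
$$
\mathbb E[B(z,x)B(z',x')]=\min(z,z')\int\Phi(k)e^{ik\cdot(x-x')}dk .
$$
The power spectrum $\Phi$ is even and nonnegative. With $\langle k\rangle=(1+|k|^2)^{1/2}$, we assume:

- **(H1)** $\Phi(k)\le C_0\langle k\rangle^{-2-\alpha}$ for some $\alpha>0$.
- **(H2)** $\Phi$ is bounded below by a positive constant on some disk $|k|\le k_*$.

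This covers Gaussian and exponential covariances. It also covers, with or without an inner-scale cutoff, the von Kármán spectra
$$
\Phi_{k_0}(k)=c_0\,(k_0^2+|k|^2)^{-1-\alpha/2},\qquad 0<\alpha<2. \tag{2.2}
$$
Here $1/k_0$ is the outer scale, and Kolmogorov turbulence corresponds to $\alpha=5/3$.

Let $S(\tau)=e^{i\tau\Delta/2}$, with kernel $G_0(\tau,x)=(2\pi i\tau)^{-1}e^{i|x|^2/(2\tau)}$. A point receiver at distance $\ell\ge0$ behind the slab records
$$
A=[S(\ell)u(L)](0),\qquad I=|A|^2 .
$$
Since there is no backscattering, $\ell=0$ also describes a receiver inside the medium.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
$$
\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx,\quad e_k(x)=e^{ik\cdot x},\quad \gamma=\int\Phi,\quad \Lambda=(2\pi)^2\|\Phi\|_{L^\infty}.
$$
Implicit constants may depend on $\Phi$, $L$, $\ell$ and on fixed auxiliary parameters. They never depend on the large parameters $p$, $J$, $R$, $\lambda$.

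## 3. Coherent and Scattered Waves

Let $\mathcal H$ be the space of real functions with $\|g\|_{\mathcal H}^2=(2\pi)^{-4}\int|\hat g|^2/\Phi<\infty$. Then $B=\sum_m\beta_m(z)c_m(x)$, where $(c_m)$ is an orthonormal basis of $\mathcal H$ and the $\beta_m$ are independent Brownian motions. For the linear maps $\mathcal T$ used below, Parseval's identity gives
$$
\sum_m|\mathcal Tc_m|^2=\int\Phi(k)|\mathcal Te_k|^2dk,\qquad \|g\|_{L^2}^2\le\Lambda\|g\|_{\mathcal H}^2. \tag{3.1}
$$

The propagator of (2.1) is the series of Itô integrals
$$
U(z,t)g=e^{-\gamma(z-t)/2}\sum_{n\ge0}i^n\!\!\int_{t<z_1<\dots<z_n<z}\!\!S(z-z_n)\,dB(z_n)\cdots dB(z_1)\,S(z_1-t)g. \tag{3.2}
$$
For $g=e_k$ the $n$th integral has, at each point, second moment $(\gamma(z-t))^n/n!$. Applying $S(\tau)$ does not change this value. Thus $\mathbb E[I]=1$, and by hypercontractivity the series converges in every $L^p(\Omega)$. The same convergence holds whenever $\hat g$ is a finite measure. For $g\in L^2$ the series is the unique solution of the equation, and it conserves the $L^2$ norm almost surely [8].

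Isolating the last or the first scattering event in (3.2) gives
$$
u(z)=e^{-\gamma z/2}+i\int_0^ze^{-\gamma(z-t)/2}S(z-t)\big[u(t)\,dB(t)\big], \tag{3.3}
$$
$$
u(z)=e^{-\gamma z/2}+i\int_0^ze^{-\gamma t/2}\,U(z,t)\,dB(t). \tag{3.4}
$$
The integral in (3.4) is an Itô integral in the reversed variable $z-t$. This formula is the counterpart, for the field, of the splitting of the moments in [11]. The coherent wave emits scattered waves, which then evolve without loss.

We use two symmetries.

*Reciprocity.* By (3.2), the transpose of $U(z,z-t)$ for the pairing $\int fg$ is the propagator from $0$ to $t$ driven by $B(z)-B(z-\cdot)$.

*Galilean invariance.* The field $S(\tau)u(z)$ is stationary in $x$. Moreover $|S(\tau)(e_kg)(x)|=|S(\tau)g(x-\tau k)|$, and $dB(z,x+kz)$ has the law of $dB(z,x)$. Hence $|S(\tau)U(z,t)e_k|$ and $|S(\tau)u(z-t)|$ have the same law as random fields.

Finally, let $M$ be a martingale in a Hilbert space, with $dM=\mathcal G\,dB$ and $\mathcal G$ acting on $\mathcal H$. For $p\ge2$, Itô's formula bounds the drift of $|M|^p$ by $\frac p2|M|^{p-2}(|\mathcal G|_{\rm HS}^2+(p-2)|\mathcal G|_{\rm op}^2)$. Hölder's inequality then gives
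$$
\|M_t\|_p^2\le\|M_0\|_p^2+\int_0^t\big\||\mathcal G|_{\rm HS}^2+(p-2)|\mathcal G|_{\rm op}^2\big\|_{p/2}\,dt'. \tag{3.5}
$$
For scalar martingales we simply bound the integrand by $p\,\||\mathcal G|^2_{\rm HS}\|_{p/2}$.

## 4. The Moments of High Order

Only (H1) is used in this section.

### 4.1. The Local Energy

**Proposition 4.1.** *Let $w\ge0$ be bounded and integrable. For $p\ge2$, $\tau\ge0$ and $0\le z\le L$,*
$$
\Big\|\int w\,|S(\tau)u(z)|^2dx\Big\|_{p/2}\le\|w\|_{L^1}+\Lambda pz\|w\|_{L^\infty}.
$$

*Proof.* Call the left side $n(z)$. It is bounded on $[0,L]$ by (3.2). Apply $S(\tau)$ to (3.4) and use (3.5) in $L^2(w\,dx)$, with $\mathcal G=ie^{-\gamma t/2}S(\tau)U(z,t)$.

Conservation of energy and (3.1) give $|\mathcal G|_{\rm op}^2\le e^{-\gamma t}\Lambda\|w\|_{L^\infty}$. By (3.1) and Galilean invariance,
$$
\big\||\mathcal G|_{\rm HS}^2\big\|_{p/2}\le e^{-\gamma t}\int\Phi(k)\Big\|\int w|S(\tau)U(z,t)e_k|^2dx\Big\|_{p/2}dk=\gamma e^{-\gamma t}n(z-t).
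$$
Therefore
$$
n(z)\le e^{-\gamma z}\|w\|_{L^1}+\int_0^ze^{-\gamma t}\big[\gamma\, n(z-t)+\Lambda p\|w\|_{L^\infty}\big]dt .
$$
The claimed bound satisfies this relation with equality, and Gronwall's lemma concludes the proof. ∎

The power through a fixed aperture thus has at most an exponential tail. The factor $p$ multiplies the source term and not the scattering rate $\gamma$.

### 4.2. A Receiver Behind the Slab

**Proposition 4.2.** *If $\ell>0$, then $\|A\|_p^2\le1+\gamma Lp+\Lambda\|\Phi\|_{L^\infty}(L/\ell)^2p^2$ for all $p\ge2$.*

*Proof.* Put $\tau=L+\ell-t\ge\ell$. By (3.1), (3.3) and (3.5),
$$
\|A\|_p^2\le1+p\int_0^L\Big\|\int\Phi(k)\,\big|[S(\tau)u(t)](-\tau k)\big|^2dk\Big\|_{p/2}dt .
$$
Apply Proposition 4.1 with $w(x)=\tau^{-2}\Phi(x/\tau)$. ∎

This bound diverges as $\ell\to0$. The next two subsections deal with the part of the medium that touches the receiver.

### 4.3. Smooth Media

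For a bounded continuous function $m$, the Fourier multiplier $m(D)$ acts on the stationary field $u(z)$ through its spectral representation.

**Proposition 4.3.** *Let $\alpha\ne2$ and $p\ge4$. Set $N=p^{1/\min(\alpha,2)}$ and $\theta(\xi)=\langle\xi/N\rangle^{-1-\alpha/2}$. Then for $z\le L$,*
$$
\big\|[m(D)u(z)](0)\big\|_p\le|m(0)|+C\sqrt p\,\|\theta m\|_{L^2}. \tag{4.1}
$$
*In particular, if $\alpha>2$, then $\|A\|_p\lesssim p$ for every $\ell\ge0$.*

*Proof.* By bounded pointwise approximation and Fatou's lemma we may take $m\in C_c^\infty$. Let $\hat f(\xi)=m(-\xi)$, let $f_t=U(z,z-t)^{\top}f$, and put $X_t=\int\theta^2|\hat f_t|^2$. Since $\Phi\lesssim\theta^2$, formulas (3.4) and (3.5) give
$$
\big\|[m(D)u(z)](0)\big\|_p^2\le|m(0)|^2+Cp\int_0^z\|X_t\|_{p/2}\,dt. \tag{4.2}
$$

We claim that
$$
\Gamma(\xi):=\int\Phi(k)|\theta(\xi+k)-\theta(\xi)|^2dk\lesssim p^{-1}\theta(\xi)^2 .
$$
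For $|k|\le N$ we use $|\theta(\xi+k)-\theta(\xi)|\lesssim|k|\theta(\xi)/N$ and $N^{-2}\int_{|k|\le N}|k|^2\Phi\lesssim1/p$. For $|k|>N$ we have $\Phi\lesssim N^{-2-\alpha}\theta^2$. Since $\int\theta^2\lesssim N^2$ and $\theta^2*\theta^2\lesssim N^2\theta^2$, this region contributes $O(N^{-\alpha}\theta^2)$. The claim follows.

By reciprocity $f_t$ solves an Itô–Schrödinger equation. The drift of $X_t$ is $\int(\Phi*\theta^2-\gamma\theta^2)|\hat f_t|^2$. It is at most $CX_t$, because $\Phi*\theta^2\le2\gamma\theta^2+2\Gamma$. The quadratic variation of $X_t$ has density
$$
\int\Phi(k)\Big|\int\big(\theta^2(\xi+k)-\theta^2(\xi)\big)\hat f_t(\xi)\overline{\hat f_t(\xi+k)}\,d\xi\Big|^2dk\le4X_t\int\Gamma|\hat f_t|^2\lesssim\frac{X_t^2}p .
$$
Here we factored the difference of squares and used the Cauchy–Schwarz inequality.

It follows that $\frac d{dt}\mathbb E X_t^{p/2}\le Cp\,\mathbb EX_t^{p/2}$, so $\|X_t\|_{p/2}\lesssim X_0$. With (4.2) this proves (4.1). For the last assertion take $m=e^{-i\ell|\xi|^2/2}$ and note that $\|\theta\|_{L^2}\lesssim N=\sqrt p$. ∎

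### 4.4. Rough Media

Near the receiver the large scales of the medium act mainly as a phase. We move them into the coherent wave, except on a small set of directions where this phase varies too fast.

**Proposition 4.4.** *For every $\alpha>0$ and $\varepsilon>0$ we have $\|u(L,0)\|_p\lesssim p^{1+2\varepsilon}$ for $p\ge2$.*

*Proof.* We may assume that $\alpha<2$ and that $p$ is large. Put $\sigma=1+\alpha/2$, and let $s=L-z$ be the distance to the receiver. Define
$$
Y(s,v)=s^2G_0(s,sv)\,u(L-s,sv),\qquad E(s)=\|Y(s)\|_{H^{-\sigma}}.
$$
We have $|\hat Y(s,y)|=|[S(s)u(L-s)](y)|$. Proposition 4.1 with $w=\langle y\rangle^{-2\sigma}$ therefore gives
$$
\|E(s)\|_{2p}\lesssim\sqrt p\qquad(0<s\le L). \tag{4.3}
$$
Testing (2.1) against $G_0(s,x)g(x/s)$ with $g\in C_c^\infty$ shows that, weakly in $v$,
$$
dY=\frac i{2s^2}\Delta_vY\,dz+iY\circ dB(z,sv). \tag{4.4}
$$

*Step 1: truncation.* Choose $J$ so that $s_0=2^{-J}L\in(\frac1{2p},\frac1p]$. Then $J\lesssim\log p$. By (3.3), $M_z=e^{\gamma z/2}[S(L-z)u(z)](0)$ is a martingale. By (3.5) and stationarity, $\|M_z\|_p^2$ grows at most at the exponential rate $p\gamma$. Hence
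$$
\|u(L,0)\|_p\lesssim\big\|[S(s_0)u(L-s_0)](0)\big\|_p .
$$
Let $0\le\chi\le1$ be smooth and radial, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$. For $P\ge p$ put
$$
F=\int\chi(v/P)\,Y(s_0,v)\,dv .
$$
Then $F=[m(D)u(L-s_0)](0)$ with $m(\xi)=e^{-is_0|\xi|^2/2}\,[S(s_0)\chi(\cdot/(s_0P))](-s_0\xi)$. Consequently
$$
|m(\xi)-e^{-is_0|\xi|^2/2}|\le\mathbf 1_{|\xi|\ge P}+Cp/P^2 .
$$
We take for $P$ a sufficiently large fixed power of $p$. Then (4.1) gives $\|u(L,0)\|_p\lesssim1+\|F\|_p$.

*Step 2: the bad directions.* Put
$$
h=p^{-\varepsilon},\qquad s_j=2^js_0,\qquad\kappa_j=h\sqrt{s_j},\qquad K_j=\kappa_j/s_j .
$$
Fix $n_*$, independent of $p$, such that $P(h^2J)^{n_*+1}\le1$ for large $p$, and let $M=2n_*+4$.

For $s_j<s\le s_{j+1}$, $0\le j<J$, split $dB=dB_<+dB_>$ according to whether $|k|\le K_j$ or $|k|>K_j$. The two fields are independent. Set $\gamma_>(s)=\int_{|k|>K_j}\Phi$ and
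$$
\phi(s,v)=\int_{L-s}^{L-s_0}dB_<\big(z,(L-z)v\big),\qquad\phi_j(s,y)=\phi(s,y/\kappa_j)-\phi(s_j,y/\kappa_j).
$$
On $[s_j,s_{j+1}]$ the field $\phi_j$ is a Gaussian martingale in $s$. It is stationary in $y$, with spectrum in the disk of radius $2$. Its derivatives of orders $1$ to $M+2$ have variance at most a constant times
$$
s_j\sup_{|k|\le K_j}|k|^2\Phi(k)\lesssim\vartheta_j:=\min(s_j,h^2). \tag{4.5}
$$

For $m\in\mathbb Z^2$, let $Z_m$ be the maximum of $|\partial_y^\beta\phi_j(s,y)|$ over $1\le|\beta|\le M$, $s\in[s_j,s_{j+1}]$ and $y\in m+[-1,1]^2$. Call $m$ *bad* if $Z_m>1$ and this square meets the disk $|y|\le2P\kappa_j$. Let $n_j$ be the number of bad sites. We claim that
$$
\|n_j\|_p\lesssim p\,s_j. \tag{4.6}
$$

Fix a set of $n$ sites and let $Z=(\sum Z_m^2)^{1/2}$, the sum being over this set. The inequalities of Sobolev and Doob give $\mathbb EZ\lesssim\sqrt{n\vartheta_j}$. The functional $Z$ is a seminorm of $B_<$. Evaluate it at a Cameron–Martin direction $V\,dz$ of norm one. By Sobolev's inequality and the bound on the spectrum, the value is at most a constant times
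$$
\int_{s_j}^{s_{j+1}}\big\|\nabla_y[V(L-s,sy/\kappa_j)]\big\|_{L^2(dy)}ds=\int_{s_j}^{s_{j+1}}\|\nabla V(L-s)\|_{L^2}\,ds\lesssim\sqrt{\vartheta_j}.
$$
The equality uses that the dimension is two, and the last bound uses (4.5).

The Gaussian concentration inequality [15] states that a measurable seminorm bounded by $l$ on the Cameron–Martin unit ball satisfies $\mathbb P(Z\ge\mathbb EZ+t)\le e^{-t^2/(2l^2)}$. Since $\vartheta_j\le p^{-2\varepsilon}$, it yields $\mathbb P(Z\ge\sqrt n)\le e^{-cn/\vartheta_j}$. There are $O(P^2)$ candidate sites, so for large $p$
$$
\mathbb P(n_j\ge n)\le(CP^2)^ne^{-cn/\vartheta_j}\le e^{-cn/(2\vartheta_j)} .
$$
This proves (4.6).

*Step 3: the modified coherent wave.* Take a smooth partition of unity $\sum_m\zeta(y-m)=1$, with $\zeta\ge0$ supported in $(-1,1)^2$. Define
$$
\chi_j(v)=1-\sum_{m\text{ bad}}\zeta(\kappa_jv-m),\qquad
\Pi(s,r)=e^{i\phi(s)-i\phi(r)-\frac12\int_r^s\gamma_>}\prod_{j:\ r\le s_j<s}\chi_j ,
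$$
$$
a_0(s)=\Pi(s,s_0)\chi(\cdot/P),\qquad a_{n+1}(s)=\frac i2\int_{s_0}^s\Pi(s,r)\Delta a_n(r)\frac{dr}{r^2},\qquad a=\sum_{n\le n_*}a_n .
$$
Each $a_n(s)$ is supported in $\{|v|\le2P\}$ and in the support of every $\chi_j$ with $s_j<s$. On this set, for $r\le s$ and $1\le|\beta|\le M$,
$$
|\partial^\beta\phi(r)|\le\sum_{s_j<s}\kappa_j^{|\beta|}\lesssim(h\sqrt s)^{|\beta|}.
$$
The same bound holds for the derivatives of $\chi(\cdot/P)$ (take $\varepsilon<1/2$) and of any product of the $\chi_j$ involved. Since $\int_{s_0}^Ldr/r\le J$, induction gives
$$
|\partial^\beta a_n(s)|\lesssim(h^2J)^n(h\sqrt s)^{|\beta|},\qquad|\beta|\le M-2n. \tag{4.7}
$$
In particular $a(s)$ is bounded in $C^4$ by a deterministic constant.

*Step 4: the decomposition.* We have
$$
\begin{aligned}
F={}&\int a(L)Y(L)\,dv+\sum_{j<J}\int(1-\chi_j)\,a(s_j)Y(s_j)\,dv\\
&+\frac i2\int_{s_0}^L\!\int\Delta a_{n_*}\,Y\,dv\,\frac{ds}{s^2}+i\int_0^{L-s_0}\!\!\int aY\,dB_>(z,sv)\,dv .
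\end{aligned}\tag{4.8}
$$
This needs justification, because $a$ anticipates $B_<$. The phase $\psi(z)=\phi(L)-\phi(L-z)$ is adapted. By (4.4), $\tilde Y=e^{-i\psi}Y$ satisfies
$$
d\tilde Y=\Big[\frac i{2s^2}e^{-i\psi}\Delta(e^{i\psi}\tilde Y)-\frac{\gamma_>}2\tilde Y\Big]dz+i\tilde Y\,dB_>(z,sv).
$$
No integral against $B_<$ remains, so we may add all of $B_<$ to the initial $\sigma$-field. The test function $ae^{i\psi}$ is then known at $z=0$. It is smooth and compactly supported in $v$. Between the points $s_j$ it is $C^1$ in $s$, with
$$
\partial_s(ae^{i\psi})=e^{i\psi}\Big[\frac i{2s^2}\Delta(a-a_{n_*})-\frac{\gamma_>}2a\Big],
$$
and at $s_j$ it is multiplied by $\chi_j$. The product rule gives (4.8).

*Step 5: the four terms.* Since $Y(L,v)=\frac L{2\pi i}e^{iL|v|^2/2}$, three integrations by parts in the region $|v|\ge1$ show that the first term is $O(1)$.

We have $\|(1-\chi_j)a(s_j)\|_{H^2}\lesssim\sqrt{n_j}/\kappa_j$. By (4.3) and (4.6), the second term has $L^p$ norm $O(Jp/h)$.

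By (4.7), $\|\Delta a_{n_*}(s)\|_{H^2}\lesssim P(h^2J)^{n_*}h^2s$. By the choice of $n_*$, the third term has $L^p$ norm $O(\sqrt p)$.

The last term is a martingale. For $|y|\ge\kappa_j$ we have $s^{-2}\Phi(y/s)\lesssim s^\alpha\kappa_j^{-2\sigma}\langle y\rangle^{-2\sigma}$. Its quadratic variation therefore has density
$$
\int_{|k|>K_j}\Phi(k)\,|\widehat{aY}(sk)|^2dk\lesssim h^{-2\sigma}s^{\alpha/2-1}\|aY\|_{H^{-\sigma}}^2\lesssim h^{-2\sigma}s^{\alpha/2-1}E(s)^2 .
$$
The last step holds because a function bounded in $C^2$ is a multiplier of $H^{-\sigma}$. The singularity in $s$ is integrable. By (3.5) and (4.3), this term has $L^p$ norm $O(ph^{-\sigma})$.

Altogether $\|F\|_p\lesssim p^{1+2\varepsilon}$. ∎

## 5. Media That Focus

### 5.1. The Cost of a Potential

For a real potential $V$ consider the deterministic equation
$$
\partial_t\rho=\tfrac i2\Delta\rho+iV\rho. \tag{5.1}
$$
Let $A_V=[S(\ell)\rho(L)](0)$, where $\rho(0)=1$. We call $\mathcal C(V)=\int_0^L\|V(z)\|_{\mathcal H}^2dz$ the cost of $V$. If the cost is finite, then $\hat V$ is integrable in $(z,k)$ and the Born series for $A_V$ converges absolutely.

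**Proposition 5.1.** *If $0<t\le\frac12e^{-\gamma L/2}|A_V|$, then $\mathbb P(|A|>t)\ge t^4e^{-6\mathcal C(V)}$.*

*Proof.* Let $Z=\exp\big(\int\langle V,dB\rangle_{\mathcal H}-\mathcal C(V)/2\big)$ be the Cameron–Martin density. Taking the expectation against $Z$ replaces each $dB$ in (3.2) by $V\,dz$. Hence $\mathbb E[AZ]=e^{-\gamma L/2}A_V$. Since $\mathbb EZ=1$,
$$
t\le\mathbb E\big[|A|Z\,\mathbf 1_{|A|>t}\big]\le\|A\|_2\|Z\|_4\,\mathbb P(|A|>t)^{1/4}.
$$
Finally $\|A\|_2=1$ and $\mathbb EZ^4=e^{6\mathcal C(V)}$. ∎

The fluctuations around $V$ only damp the coherent wave by a fixed factor. It remains to find cheap potentials with a large amplitude.

### 5.2. A Moving Beam

Let $Q_b$ be the centered square of side $b$. For $q\ge10$ choose smooth functions $f_q$, $g_q$ with values in $[0,1]$ such that:

- $f_q=1$ on $Q_{1-3/q}$, and $f_q$ is supported in $Q_{1-2/q}$;
- $g_q=1$ on $Q_{1-2/q}$, and $g_q$ is supported in $Q_{1-1/q}$;
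- $f_q^{1/4}$ and $g_q$ are smooth, with derivatives of order $m$ bounded by $C_mq^m$.

Then $\|f_q-\mathbf 1_{Q_1}\|_{L^2}\lesssim q^{-1/2}$ and $|\Delta f_q|\lesssim q^2f_q^{1/2}$.

Given a center $X(t)$ and a side $r(t)$, put $y=(x-X)/r$ and
$$
\Psi=r^{-1}f_q(y)e^{i\varphi},\qquad\varphi=r\dot X\cdot y+\tfrac12r\dot r|y|^2+\tfrac12\int_0^t|\dot X|^2,
$$
$$
V=W(t,y)=g_q(y)\Big[r\ddot X\cdot y+\tfrac12r\ddot r|y|^2\Big]-r^{-2}\Theta(y). \tag{5.2}
$$
The function $\Theta$ is chosen below. The modulus of $\Psi$ solves the transport equation $\partial_t|\Psi|+\nabla\varphi\cdot\nabla|\Psi|+\frac12|\Psi|\Delta\varphi=0$, and the bracket in (5.2) equals $\partial_t\varphi+\frac12|\nabla\varphi|^2$. Therefore
$$
\big\|\partial_t\Psi-\tfrac i2\Delta\Psi-iV\Psi\big\|_{L^2}=r^{-2}\big\|\Theta f_q-\tfrac12\Delta f_q\big\|_{L^2}. \tag{5.3}
$$
This error does not depend on the acceleration.

For wide beams we take $\Theta=0$, and (5.3) is $O(r^{-2}q^2)$. Narrow beams must be confined. For $0<\nu\le1$ we then take
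$$
\Theta=\frac{f_q\,\Delta f_q}{2(f_q^2+\nu^2)},\qquad\text{so that}\qquad|\Theta f_q-\tfrac12\Delta f_q|\lesssim q^2\nu^{1/2},\quad\|\Theta\|_{C^2}\lesssim q^4\nu^{-3}. \tag{5.4}
$$
In both cases the beam, the potential and the error are supported inside the square $X+Q_r$. Beams in squares with disjoint interiors can thus be superposed.

### 5.3. The Cascade

**Proposition 5.2.** *Fix $T>0$, $\eta>0$, $\mu\in\mathbb R$, and one of the following settings:*

*(a) $\varepsilon\in(0,1)$ and $\kappa>0$ are fixed, $R=2^{(1+\varepsilon)J}$ and $b=2^{\varepsilon J}$;*

*(b) $\sigma\in(1,2)$ is fixed, $R=2^J$ and $b=2^{-J/30}$.*

*For every large integer $J$ there are real potentials $V^0,V^1$ on $[0,T]$ and a phase $\vartheta$ such that the solutions $\rho^0,\rho^1$ of (5.1) with initial value $1$ satisfy*
$$
\Big\|\rho^1(T)-\rho^0(T)-\frac{2R}b\,e^{i\vartheta+i\mu|x|^2/2}\,\mathbf 1_{Q_b}\Big\|_{L^2}\le\eta R. \tag{5.5}
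$$
*In setting (a), both $\hat V^\iota$ are supported in $|k|\le\kappa$ and $\int\|V^\iota\|_{L^2}^2dt\lesssim R^{2+5\varepsilon}$. In setting (b), $\int\|V^\iota\|_{H^\sigma}^2dt\lesssim R^2$.*

*Proof.* Let $q$ be a large constant depending on $\eta$.

*The phase plate.* On $[0,T/2]$ take $V^0=0$ and $V^1=(2\pi/T)f_q(x/R)$. The squared $H^2$ norm of $V^1$ is $O(R^2)$. The function $e^{itV^1}$ solves (5.1) up to an error $O(q^2/R)$ in $L^2$. So at time $T/2$ the difference $\rho^1-\rho^0$ is within $Cq^{-1/2}R+o(R)$ of $-2\cdot\mathbf 1_{Q_R}$.

On $[T/2,T]$ we take $V^0=V^1=V$. The difference then evolves by the unitary group of $V$, and errors add up without amplification.

*The levels.* Divide $[T/2,T]$ into consecutive intervals of lengths $T_0,\dots,T_J$, and choose the parameters as follows.

- In setting (a): $b_j=b$, $q_j=b^{1/2}$, $\Theta=0$, and all $T_j$ are equal.
- In setting (b): $b_j=2^{-j/30}$, $q_j=q(1+j)^4$, $\Theta$ is given by (5.4) with $\nu=b_j^4q_j^{-8}$, and $T_j$ is proportional to $(1+j)^{-2}$.

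Tile $Q_R$ by $4^{J-j}$ cells of side $D_j=2^jb_0$. Let $\Psi_j$ be the indicator function, normalized in $L^2$, of the union of the squares of side $b_j$ concentric with these cells. Thus $\Psi_0=R^{-1}\mathbf 1_{Q_R}$ and $\Psi_J=b^{-1}\mathbf 1_{Q_b}$.

Level $j<J$ turns $\Psi_j$ into $\Psi_{j+1}$. In a cell of side $D_{j+1}$ with center $c$, use four beams with profile $f_{q_j}$, centers $c+d(t)(\pm1,\pm1)$ and side $r(t)$. Move $(d,r)$ along the segment from $(D_j/2,\,b_j)$ to $(b_{j+1}/4,\,b_{j+1}/2)$. Use a fixed smooth time profile, rescaled to the length $T_j$, with zero velocity at both ends.

The inequalities $r/2\le d\le D_j-r/2$ hold at both ends of the segment, and hence throughout. So the squares stay in the cell and do not overlap. At the end they are the four quarters of $c+Q_{b_{j+1}}$. By symmetry all beams then carry the same constant phase.

Level $J$ creates the quadratic phase. It uses one beam with $X=0$ and $r=b\,(1+\mu T_J\tau^2(\tau-1))$, where $\tau\in[0,1]$ is the rescaled time. Since $T_J\to0$, we have $r\asymp b$. At the end $r=b$ and $\varphi=\mu|x|^2/2$.

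*The errors.* At level $j$, passing between $f_{q_j}$ and the indicator function costs $O(q_j^{-1/2})$. By (5.3), the error in the equation is $O(b^{-1})$ in setting (a) and $O(q_j^{-2})$ in setting (b). The total relative error is therefore $O(Jb^{-1/4})$ in (a) and $O(q^{-1/2})$ in (b). This gives (5.5) with $\eta/2$ in place of $\eta$, if $q$ and then $J$ are large.

*The costs.* At level $j$ we have $r\asymp b_j$ and $|\ddot X|+|\ddot r|\lesssim D_jT_j^{-2}$. Hence
$$
\|W\|_{C^m}\lesssim q_j^mb_jD_jT_j^{-2}+b_j^{-2}\|\Theta\|_{C^m}. \tag{5.6}
$$

In setting (b) this gives $\|W\|_{C^2}\lesssim(1+j)^C(2^jb_j+b_j^{-14})$. The squared $L^2$ and $H^2$ norms are additive over the $4^{J-j}$ beams. Interpolating between them,
$$
\|V\|_{H^\sigma}^2\lesssim4^{J-j}b_j^{2-2\sigma}\|W\|_{C^2}^2\lesssim4^J(1+j)^{2C}\big(b_j^{4-2\sigma}+2^{-j}\big).
$$
Since $\sigma<2$, the sum over $j$ is $O(4^J)=O(R^2)$.

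In setting (a), (5.6) gives
$$
\int\|V\|_{L^2}^2dt\lesssim\sum_jT_j\,4^{J-j}b^2\,(2^jb^2J^2)^2\lesssim R^2b^4J^4\lesssim R^{2+5\varepsilon}.
$$
It remains to restrict the spectrum. Convolve the potentials with a real Schwartz function whose Fourier transform equals $1$ near $0$ and is supported in $|k|\le\kappa$. The plate changes by $O(q^2/R)$ in $L^2$. For every fixed $m$, Taylor's formula shows that $V$ changes in $L^\infty$ by at most
$$
C_m\max_{|\beta|=m}\|\partial^\beta V\|_{L^\infty}\lesssim b^{-m/2}\,2^Jb^2J^2 .
$$
This tends to zero if $m$ is large. So $\rho^1(T)-\rho^0(T)$ changes by $o(R)$, and (5.5) holds. ∎

From one level to the next, the number of beams is divided by four and their squared displacement is multiplied by four. This balance keeps the total cost close to $R^2$. In a rough medium narrow beams are cheaper to steer, which removes the remaining loss.

### 5.4. Two Cascades Face to Face

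**Proposition 5.3.** *Assume (H2) and let $\varepsilon\in(0,1)$. For all large $R$ in a geometric sequence there is a potential with $|A_V|\gtrsim R^2$ and $\mathcal C(V)\lesssim R^{2+5\varepsilon}$. If $\Phi\gtrsim\langle k\rangle^{-2-\alpha}$ with $0<\alpha<2$, the same holds with $\mathcal C(V)\lesssim R^2$.*

*Proof.* For the first assertion use setting (a) with $\kappa=k_*/2$. For the second use setting (b) with $\sigma=1+\alpha/2$. Take $\eta=1/4$, and put $s=L+\ell-z$, $s_1=\ell+L/4$ and $s_2=\ell+L/2$.

On $0\le z\le L/2$ use the potentials $V^0,V^1$ of Proposition 5.2 with $T=L/2$ and $\mu=-1/s_2$. Let $w$ be the difference of the two waves at $z=L/2$.

In the other half consider the wave $G$ emitted by a point source at the receiver. It solves (5.1) in the variable $s$. We use the classical lens transform. If $\tilde\rho$ solves (5.1) with potential $\tilde V$, then
$$
G(s,x)=G_0(s,x)\,\tilde\rho\big(t(s),s_2x/s\big),\qquad t(s)=s_2^2\big(s_1^{-1}-s^{-1}\big), \tag{5.7}
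$$
solves it with potential $(s_2/s)^2\,\tilde V(t(s),s_2x/s)$.

Take $\tilde V^0,\tilde V^1$ from Proposition 5.2 with $T=t(s_2)$, $\mu=0$ and the same $J$. Place their transforms in $s_1\le s\le s_2$, and put no potential in $s<s_1$. The dilation factor $s_2/s$ lies in $[1,2]$, so bandwidths at most double and norms change by bounded factors. At $s=s_2$ the two waves $G$ differ by $G_0(s_2)\tilde w$, where $\tilde w$ satisfies (5.5).

We now have four potentials $V^{\iota\iota'}$ on $[0,L]$, all with the required cost. By reciprocity and Parseval's identity,
$$
\sum_{\iota,\iota'\in\{0,1\}}(-1)^{\iota+\iota'}A_{V^{\iota\iota'}}=\int G_0(s_2,x)\,w(x)\,\tilde w(x)\,dx. \tag{5.8}
$$
The quadratic phase of $w$ cancels that of $G_0$. By (5.5), the right side has modulus at least $(4-4\eta-\eta^2)R^2/(2\pi s_2)\ge R^2/(\pi s_2)$. One of the four amplitudes is therefore at least $R^2/(4\pi s_2)$ in modulus. ∎

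## 6. The Tail of the Intensity Distribution

### 6.1. The Exponent

**Proposition 6.1.** *Assume (H1) and (H2). For every $L>0$ and $\ell\ge0$,*
$$
\lim_{\lambda\to\infty}\frac{\log\big(-\log\mathbb P(I>\lambda)\big)}{\log\lambda}=\frac12,\qquad\lim_{n\to\infty}\frac{\log\mathbb E[I^n]}{n\log n}=2 .
$$

*Proof.* Propositions 4.2 and 4.4 give $\|A\|_p\le Cp^{1+2\varepsilon}$. With $p=2n$ this is the upper bound on the moments. If $p$ is defined by $eCp^{1+2\varepsilon}=\sqrt\lambda$, Markov's inequality gives $\mathbb P(I>\lambda)\le e^{-p}$.

Conversely, Proposition 5.3 provides $R\asymp\lambda^{1/4}$ and a potential with $|A_V|\ge2e^{\gamma L/2}\sqrt\lambda$. Proposition 5.1 then gives, for large $\lambda$,
$$
\mathbb P(I>\lambda)\ge\exp\big(-C\lambda^{1/2+5\varepsilon/4}\big).
$$
The lower bound on the moments follows from $\mathbb E[I^n]\ge\lambda^n\mathbb P(I>\lambda)$ with $\lambda^{1/2+5\varepsilon/4}=n$. Let $\varepsilon\to0$. ∎

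This is compatible with the Gaussian limits of [4, 5]. There the level $\lambda$ is fixed while the medium and the distance vary.

### 6.2. Bounds Without Loss

**Proposition 6.2.** *Assume (H1).*

*(i) If $\ell>0$ or $\alpha>2$, then $\mathbb E[I^n]\le C^n(n!)^2$, and $\mathbb P(I>\lambda)\le e^{-c\sqrt\lambda}$ for large $\lambda$.*

*(ii) If $\alpha<2$ and $\Phi\gtrsim\langle k\rangle^{-2-\alpha}$, then for every $\ell\ge0$ we have $\mathbb E[I^n]\ge c^n(n!)^2$, and $\mathbb P(I>\lambda)\ge e^{-C\sqrt\lambda}$ for large $\lambda$.*

*In particular, (1.2) holds for the spectra (2.2) when $\ell>0$.*

*Proof.* Repeat the preceding proof with $\varepsilon=0$. Use Propositions 4.2 and 4.3 for (i), and the second assertion of Proposition 5.3 for (ii). ∎

In case (i), Carleman's condition $\sum_n\mathbb E[I^n]^{-1/(2n)}=\infty$ holds. The moment equations then determine the law of $I$ among laws on $[0,\infty)$, which would be false for a log-normal intensity.

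### 6.3. The Outer Scale Revisited

The damping factor in Proposition 5.1 degenerates when the outer scale grows, because $\gamma\to\infty$. The lower bound does not.

**Proposition 6.3.** *Let $\Phi=\Phi_{k_0}$ be given by (2.2), and fix $c_0$, $\alpha$, $L$ and $\ell\ge0$. There are positive constants $k_1$, $C$, $\lambda_0$ such that*
$$
\mathbb P(I>\lambda)\ge e^{-C\sqrt\lambda}\qquad\text{for all }\lambda\ge\lambda_0\text{ and all }0<k_0\le k_1 .
$$

The proof is in Appendix A. Since $\mathbb E[I]=1$, the laws of $I$ are tight. Each of their limits as $k_0\to0$ gives mass at least $e^{-C\sqrt\lambda}$ to $[\lambda,\infty)$. The intermediate law $\exp(-c\lambda^{7/13})$ of [14] must therefore give way to a heavier tail.

## 7. Conclusion

In the white-noise paraxial model with two transverse dimensions, the intensity has a stretched exponential tail with exponent $1/2$ for every spectrum that satisfies (H1) and (H2). The exponent reflects two gains. With probability about $e^{-n}$ the medium gathers $n$ units of incident energy into one beam, and it couples this beam to $n$ of the modes that converge on the receiver. The intensity is then of order $n^2$, and Section 4 shows that no mechanism gives a larger power of $n$.

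Some points are not settled here. The upper bound has a loss $\lambda^{o(1)}$ in the exponent for a receiver inside a rough medium, and the lower bound has such a loss for smooth media. We have no upper bound that is uniform in the outer scale. We also do not estimate the intensity at which the far tail takes over from the intermediate laws.

## Appendix A. The Lower Bound for Large Outer Scales

We prove Proposition 6.3. The large scales only add a phase to each beam, and the cascade can correct these phases.

*Conditioning.* Let $k_0\le k_1\le1$. Write $B=B'+B''$ with independent terms, where $B''$ has spectrum $\Phi_{k_1}$ and $B'$ has spectrum $\Phi'=\Phi_{k_0}-\Phi_{k_1}$. By scaling,
$$
\int|k|^2\Phi'\,dk\le\delta^2:=Ck_1^{2-\alpha},
$$
uniformly in $k_0$. Put $\gamma''=\int\Phi_{k_1}$, and let $A'_V$ be the amplitude for the medium $dB'+V\,dz$. Apply the proof of Proposition 5.1 to $B''$, conditionally on $B'$. It gives
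$$
\mathbb P\big(|A|>t\,\big|\,B'\big)\ge t^4e^{-6\mathcal C(V)}\,\mathbb E[I\,|\,B']^{-2}\quad\text{on the event }\{|A_V'|\ge2te^{\gamma''L/2}\},
$$
where the cost refers to $\Phi_{k_1}$. Also $\mathbb E[I\,|\,B']\le4$ with probability at least $3/4$.

It is therefore enough to find a countable family of potentials of cost $O(R^2)$ such that, with probability at least $1/2$, one of them has $|A_V'|\gtrsim R^2$. The constants must not depend on $k_0$.

We run setting (b) of Proposition 5.2 in both halves of the slab, in the presence of $B'$. In the second half we use the variables (5.7). In either half the noise has independent increments and is stationary in space. The difference of its increments at $x$ and $x'$ has variance at most $\delta^2|x-x'|^2dt$. All errors below are in root mean square.

*The incoming wave.* Let $\rho$ be the wave without potential: $\rho=u$ in the first half, and $\rho=G/G_0$, as a function of $s_2x/s$, in the second. Let $\phi$ be the integral of the noise at a fixed transverse coordinate. By (3.2), $\rho$ is stationary, and the second-moment equation gives
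$$
\mathbb E\big[\rho(x)\overline{\rho(x')}\big]=\mathbb E\big[e^{i(\phi(x)-\phi(x'))}\big].
$$
Thus $\mathbb E|\rho|^2=1$ and $\mathbb E|\nabla\rho|^2=\mathbb E|\nabla\phi|^2$. The latter is at most $\delta^2z$ in the first half and $\delta^2s^3/s_2^2$ in the second.

The noise cancels in the equation for $\rho e^{-i\phi}$. After an integration by parts, the derivative of $\mathbb E[\rho e^{-i\phi}]$ is bounded by $\delta^2z$ in the first half. In the second half it is bounded by $(s_2/s)^2\delta^2s^3/s_2^2=\delta^2s$. Hence $\mathbb E|\rho-e^{i\phi}|^2\lesssim\delta^2$. On each unit square, $\rho$ is thus within $O(\delta)$ of a random constant of modulus one.

Inside the plate, $e^{itV^1}\rho$ solves the equation up to an error $O(1)$ in $L^2$. After the plate, the difference of the two waves is therefore within $C(q^{-1/2}+\delta)R+o(R)$ of a function that vanishes outside $Q_R$ and is a constant of modulus $2$ on each unit cell.

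*One stage.* Let $\sum_m\Psi_m$ be a normalized superposition of the beams of level $j$, with arbitrary constant phases. Suppose that $\Psi_m$ stays within distance $Cb_j$ of a curve $X_m(t)$. Set
$$
\Psi'=\sum_me^{i\int dB'(t,X_m(t))}\,\Psi_m ,
$$
and let $\psi$ solve the equation with noise and the same initial value. Both $\psi$ and $\Psi'$ have constant $L^2$ norm. In Itô's formula for $\langle\Psi',\psi\rangle$, the noise enters only through $dB'(t,x)-dB'(t,X_m)$ on the support of $\Psi_m$. If $\mathcal E$ bounds the error (5.3), we get
$$
\frac d{dt}\mathbb E\|\psi-\Psi'\|_{L^2}^2\le C\mathcal E\,\mathbb E\|\psi-\Psi'\|_{L^2}+C\delta^2b_j^2 .
$$
So the noise adds a phase to each beam and an error $O(\delta b_j)$. This holds conditionally on the earlier stages.

*Correcting the phases.* Halve all the $T_j$. After each level $j<J$, insert a resting stage of length $T_j$ in which $X$ and $r$ are constant. During this stage add $\omega_mg_{q_j}(y)/T_j$ to the potential of beam $m$, which multiplies the beam by $e^{i\omega_m}$.

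Choose rational numbers $\omega_m\in[0,2\pi]$, determined by the earlier stages, that equalize the phases of the four quarters of each new square up to $\delta b_j$. In the resting stage take for $X_m$ the center of the new square, the same for all four quarters. The noise then gives them a common phase. The next level again starts from squares with constant phases.

The added potentials obey (5.6), so the total cost is still $O(R^2)$. The potentials range over a countable family.

*End of the proof.* Since $\sum_jb_j<\infty$, the total error in each half is at most $C(q^{-1/2}+\delta)R+o(R)$, with $C$ independent of $k_0$ and $k_1$. Choose $q$ large and $k_1$ small. By Chebyshev's inequality, with probability at least $1/2$ both halves satisfy (5.5) with $\eta=1/4$ and random phases $\vartheta$.

Identity (5.8) holds almost surely for $A'$, for each member of the family. To see this, insert a frequency cutoff in the plane $z=L/2$, use the independence of the two halves, and remove the cutoff by dominated convergence in the Born series. As in Section 5.4, one of the four amplitudes is then at least $R^2/(4\pi s_2)$ in modulus. Taking $R\asymp\lambda^{1/4}$ completes the proof. ∎
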